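\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\def\uhp{{\mathbb H}}
\def\disk{{\mathbb D}}
\def\reals{{\mathbb R}}
\def\complexes{{\mathbb C}}
\def\dist{\operatorname{dist}}
\def\diam{\operatorname{diam}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\def\Ot{\widetilde O}
\def\Dbar{\overline\partial}

\begin{document}

\title{Conformal mapping in less than one step per digit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the conformal prevertices of any simple $n$-gon, with quasiconformal error $\epsilon$, in time $C(\epsilon)n$, where $C(\epsilon)=(\log\frac1\epsilon)^{2/3+o(1)}$ is independent of the polygon. Bishop's bound was $C(\epsilon)=O(\log\frac1\epsilon\,\log\log\frac1\epsilon)$.
\end{abstract}

\maketitle

\section{Introduction}

Suppose $\Omega$ is bounded by a simple polygon with vertices $v_1,\dots,v_n$ and interior angles $(1+\beta_j)\pi$. By the Schwarz--Christoffel formula, a conformal map $f$ from the upper half-plane $\uhp$ to $\Omega$ satisfies $f'=\mathrm{const}\cdot\prod(\zeta-z_j)^{\beta_j}$. The essential unknowns are therefore the prevertices $z_j=f^{-1}(v_j)$. Bishop \cite[Theorem 2]{B} proved that they can be found to $p$ digits in $O(np\log p)$ steps, whatever the shape of the polygon. One might guess that the factor $\log p$ can be removed and that $np$ is then the right answer, since it takes that long to write down a $p$-term series at each vertex. In fact, far fewer steps are enough.

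\begin{thm}\label{main}
There is an absolute constant $C$ with the following property. Given a simple $n$-gon with prevertices $z$, and $0<\epsilon<1$, we can compute real points $w=(w_1,\dots,w_n)$ with $d_{QC}(w,z)<\epsilon$ in at most
$$C\,n\,p^{2/3}(\log p)^C$$
steps, where $p=3+\log\frac1\epsilon$.
\end{thm}

The error and the cost are measured as in \cite{B}. Thus $d_{QC}(w,z)$ is the infimum of $\log K$ over the $K$-quasiconformal self-maps of $\uhp$ that take $z$ to $w$. A step is an exact arithmetic operation, a comparison, or an evaluation of $\exp$ or $\log$. Such models can be abused by packing data into the digits of one number \cite{BMS}. We do nothing of the kind: apart from indexing and calls to Bishop's algorithm, integer parts are used only to name the scale of a length.

Angles equal to $\pi$ are allowed. So the theorem also gives the preimages of any $m$ boundary points, listed in order, in time $(n+m)p^{2/3+o(1)}$.

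As far as we know, Bishop's bound was the best one proved. The recent improvements to the fast Fourier transform \cite{OA}, \cite{YL} bear only on its factor $\log p$. The multipole method of Banjai and Trefethen \cite{BT} is fast in practice, but has no estimate valid for all polygons. Rettinger \cite{Re} studies bit complexity and obtains polynomial bounds for a fixed polygon.

There are three ideas in the proof. The first is that the Schwarz--Christoffel integrals can be found without expanding anything at each vertex. Consider a group of $k$ neighboring prevertices. The others contribute a factor that is nearly a polynomial of degree $p$, as in the method of Greengard and Rokhlin \cite{GR}; see also Reif and Tate \cite{RT}, who combine that method with fast polynomial arithmetic. Modulo exact differentials, this factor can be replaced by only $k$ numbers, at a cost of about $p$.

We then split the group and repeat. Now the polynomial is a truncated solution of a differential equation of degree $k$, and we can jump over most of its coefficients. Jumps of this kind were used by Borwein \cite{Bo} and the Chudnovskys \cite{CC}, and were applied to the reduction of differentials by Harvey \cite{H}. The usual matrix method \cite{BGS} costs at least $k^2p^{1/2}$. We need, and prove, the bound $k^{3/2}p^{1/2}$, up to logarithms. Per vertex, the two stages cost $p/k$ and $(kp)^{1/2}$, and these agree when $k=p^{1/3}$.

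The second idea is that Newton's method for the prevertices needs no linear solver. The inverse Jacobian is given by integrals of the same type, with $1/f'$ in place of $f'$. This is a polygonal form of the explicit step in Wegmann's method \cite{W}, and is related to the twisted period relations of Cho and Matsumoto \cite{CM}. We prove quadratic convergence from a distance that is a negative power of the number of scales present.

The third idea is to keep the number of scales bounded by $O(p)$. A rough map from Bishop's algorithm lets us cover $\Omega$ by overlapping polygons, each of which involves only this many scales. We solve these separately and blend the answers. The special treatment of thin parts, and the gluing by a partition of unity, are modeled on \cite{B}.

The result has limits. Theorem 1 of \cite{B} represents $f$ by about $np$ series coefficients, so it has no analogue with our running time; we compute the parameters of the Schwarz--Christoffel formula instead. We use exact arithmetic freely and claim nothing about rounding errors. Finally, we do not know that $2/3$ is optimal. The natural goal is $1/2$, which is the exponent known for a single hypergeometric function \cite{Bo}. Our proof would give it if $k^{3/2}$ could be replaced by $k^{1+o(1)}$ in Lemma \ref{collapse}, but we have not been able to do this.

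\section{Summary of the proof}

Let $L$ be a large integer comparable to $p$. The algorithm has four stages.
\begin{enumerate}
\item Run Bishop's algorithm with error $L^{-2}$. This takes $O(n\log L\log\log L)$ steps.
\item Use the result to cut out subpolygons of $\Omega$, with $O(n)$ vertices in all, whose prevertices are $2^{-O(L)}$-separated.
\item Solve each subpolygon by $O(\log L)$ Newton steps. Each step is a pair of integration problems.
\item Assemble $w$ from the local solutions, passing from large scales to small.
\end{enumerate}
The sections are arranged as follows.
\begin{description}
\item[Section \ref{s-giant}] We compute distant coefficients of a series solution.
\item[Sections \ref{s-discard} and \ref{s-all}] We evaluate the integrals.
\item[Section \ref{s-newton}] We analyze the Newton step.
\item[Sections \ref{s-local} and \ref{s-glue}] We carry out stages (2) and (4).
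\item[Appendix \ref{s-back}] We state the results that we quote and prove three standard lemmas.
\end{description}
The letters $C,c$ denote positive absolute constants. The notation $\Ot$ hides a fixed power of the logarithm of the precision parameter ($D$ or $L$), and never a function of $n$. For a polynomial, $\|\cdot\|$ is the sum of the absolute values of the coefficients.

\section{Giant steps for a differential equation}\label{s-giant}

\begin{lemma}\label{giant}
Let $2\le k\le N$ and $d\in\{1,2\}$. Let $P,Q$ be $d\times d$ matrix polynomials of degree at most $k$, and let $r$ be a vector polynomial of degree less than $k$. Assume that $P(0)=I$, that $Q(0)$ is triangular, and that no eigenvalue of $Q(0)$ is an integer $\le0$. If $d=2$, assume that the eigenvalues do not differ by an integer. Then
$$\mathcal Ty:=Pxy'+Qy=r$$
has a unique power series solution. Any $k$ consecutive coefficients of index at most $N$ can be computed in $O(k^{3/2}N^{1/2}\log^2N)$ steps.
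\end{lemma}

\begin{proof}
Comparing coefficients gives a recurrence that determines $y$, at a cost of $O(k)$ per term. Write $Q(0)=U_0\Lambda U_0^{-1}$ with $\Lambda$ diagonal. By the last hypothesis, the equation $P(xU'-U\Lambda)+QU=0$ likewise determines a matrix series $U=\sum U_lx^l$, at a cost of $O(k)$ per term. Let $(PU)^{-1}=\sum V_lx^l$. Since $\mathcal T(Ug)=PU(xg'+\Lambda g)$, the solution of $\mathcal Ty=x^\nu a$, for a constant vector $a$, is
$$\sum_{e\ge0}H_e(\nu)a\,x^{\nu+e},\qquad H_e(\nu)=\sum_{l=0}^eU_{e-l}(\nu+l+\Lambda)^{-1}V_l.$$

Let $y_{<\nu}$ be the part of $y$ of degree less than $\nu$. Then $r-\mathcal Ty_{<\nu}=x^\nu r_\nu$, where $r_\nu=\sum_{j<k}r_{\nu,j}x^j$. Hence
\begin{equation}\label{jump}
y_{\nu+e}=\sum_{j<k}H_{e-j}(\nu+j)\,r_{\nu,j}\qquad(e\ge k).
\end{equation}
Put $s=\lceil\sqrt{kN}\rceil+2k$. The $k$ coefficients with $s-k\le e<s$ determine $r_{\nu+s}$. So we can pass from $r_\nu$ to $r_{\nu+s}$ in $O(k^2)$ steps, once the values of $H$ in \eqref{jump} are known.

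The point is that only $2k$ functions $H_e$ occur, namely those with $s-2k\le e<s$. Each has entries that are sums of $O(s)$ simple fractions. Each is needed at the $O(kN/s)=O(s)$ points $ts+j$ with $t\le N/s$ and $j<k$. By fast multipoint evaluation, the whole table costs $O(ks\log^2s)$. The jumps cost $O(k^2N/s)=O(ks)$. We finish with $O(s)$ terms of the ordinary recurrence.
\end{proof}

\section{Discarding distant prevertices}\label{s-discard}

This section and the next prove the following result.

\begin{thm}\label{integrals}
Let $D$ be large. Suppose $w_1<\dots<w_n$ and $x_0<\dots<x_m$ lie in $[-2^D,2^D]$, with $m\le2n$ and $w_{j+1}-w_j\ge2^{-D}$. Suppose $\beta_j\in[-2,2]$, and that every sum of consecutive $\beta_j$ has absolute value at most $D$. Put $F=\prod(\zeta-w_j)^{\beta_j}$ and $\tau=2^{-2D}$, and let $M$ be the maximum of $|F|$ on $[x_0,x_m]+i\tau$. For $q\in\complexes^n$, the integrals
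$$\int_{x_{l-1}+i\tau}^{x_l+i\tau}F(\zeta)\sum_j\frac{q_j}{\zeta-w_j}\,d\zeta,\qquad1\le l\le m,$$
can be computed in $\Ot(nD^{2/3})$ steps, with total error at most $2^{-10D}M\|q\|_1$. The output is linear in $q$, and no comparison depends on $q$.
\end{thm}

We call the $x_l$ marked points, and evaluate functions at $x_l+i\tau$. Let $N=\lceil D\log^3D\rceil$, and let $K$ denote any bound of the form $2^{O(D\log D)}$. Note that $n\le2^{2D+2}$.

A \emph{logarithmic form} on a set $A\subset\reals\cup\{\infty\}$ is a rational differential $\omega$ whose poles are simple and lie in $A$. Let $\|\omega\|$ be the sum of the absolute values of its residues. Then
\begin{equation}\label{length}
\int_{[x_0,x_m]+i\tau}|\omega|\le2^{3D+1}\|\omega\|.
\end{equation}

We begin by adding $2^{-20D}i$ to every $\beta_j$. This changes $F$ on the path by a factor $1+O(2^{-17D})$, which is harmless by \eqref{length}. Give the point $\infty$ the exponent $-\sum\beta_j$. Now
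\begin{equation}\label{nonres}
\parbox{.8\textwidth}{the sum of the exponents over any nonempty proper subset of $\{w_1,\dots,w_n,\infty\}$ is at distance at least $2^{-20D}$ from the integers.}
\end{equation}

Divide these $n+1$ points into at least two classes. Choose one representative of each class, with $\infty$ representing its own, and let $A$ be the set of representatives. For $a\in A$, let $\beta_a$ be the total exponent of its class. A \emph{reduced form} on $A$ is a product $F_A\omega$, where
$$F_A=\mathrm{const}\cdot\prod_{a\in A\setminus\{\infty\}}(\zeta-a)^{\beta_a},\qquad\sum_{a\in A}|\beta_a|\le CD,$$
and $\omega$ is logarithmic on $A$. Merging classes does not increase $\sum|\beta_a|$.

We shall use coordinates $u=(\zeta-o)/R$ with $o\in\reals$, or $u=r/(\zeta-o)$ with $o\in A$. In both cases the point $u=\infty$ belongs to $A$, and we identify points with their $u$-coordinates. The exponents sum to zero, so $F_A$ has the same product form in $u$ as in $\zeta$. The residues of $\omega$ are unchanged.

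\begin{lemma}\label{pole}
Suppose all points of $A$ other than $u=\infty$ lie in $|u|\le1$. Let $h(u)$ be a polynomial of degree $O(N)$. There are a unique polynomial $E$ with $E(0)=0$ and a unique logarithmic form $\omega$ on $A$ such that
$$F_Ah\,du=d(F_AE)+F_A\omega.$$
They satisfy $\|E\|+\|\omega\|\le K\|h\|$. If $|A|=O(N)$, they can be computed in $\Ot(N)$ steps.
\end{lemma}

\begin{proof}
Write $E=\sum e_lu^l$ and $p_j=\sum_{a\ne\infty}\beta_aa^j$, so that $|p_j|\le CD$. The identity says that $\omega$ has residue $-\beta_aE(a)$ at each finite $a$, and that
$$(l+p_0)e_l+\sum_{j\ge1}p_je_{l+j}=h_{l-1}\qquad(l\ge1).$$
By \eqref{nonres}, this triangular system has a unique solution. The sums $\sigma_l=\sum_{j\ge l}|e_j|$ satisfy
$$\sigma_l\le\Bigl(1+\frac{CD}{|l+p_0|}\Bigr)\sigma_{l+1}+\frac{|h_{l-1}|}{|l+p_0|}.$$
At most one $l$ has $|l+p_0|<1/2$, and it contributes a factor $2^{O(D)}$. The others together contribute $\exp(O(D\log N))$. This proves the bound. Up to a constant, $E$ is the polynomial part of the formal series $F_A^{-1}\int F_Ah\,du$ at infinity, so fast arithmetic computes it.
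\end{proof}

\begin{lemma}\label{collapse}
Let $F_A\omega$ be a reduced form with $|A|\le k=O(D^{1/3})$. Let $J\subset[x_0,x_m]$ be an interval with at most $k$ marked points, such that $|u|\le1/2$ on $J+i\tau$. Divide $A$ into a nonempty set of near points in $|u|\le1$ and a set of far points in $|u|\ge1$. Let $A'$ be obtained by merging the far points into $u=\infty$. Then
$$F_A\omega=d(F_{A'}E)+F_{A'}\omega'+\text{error},$$
where $E$ is a polynomial in $u$ and $F_{A'}\omega'$ is a reduced form on $A'$. With suprema and integrals taken over $J+i\tau$,
$$\|\omega'\|\le K\|\omega\|,\quad\sup|F_{A'}|\le K\sup|F_A|,\quad\int|\text{error}|\le K2^{-N}\|\omega\|\sup|F_A|.$$
We can compute $\omega'$, and the values of $F_{A'}E$ at the marked points, in $O(k^{3/2}N^{1/2}\log^2N)$ steps.
\end{lemma}

\begin{proof}
We may assume that there are finite far points. Put
$$B=\prod_{\rm near}(u-a),\qquad B_1=\prod_{\rm far}(1-u/a),\qquad G=\prod_{\rm far}(1-u/a)^{\beta_a},$$
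where the last two products omit $u=\infty$. Let $F_{A'}=F_A/G$ and $g=G/B_1$, and write $\omega=T\,du/(BB_1)$ with $\deg T<k$. Then $F_A\omega=F_{A'}gT\,du/B$.

The Taylor coefficients of $g$ are dominated by those of $(1-u)^{-CD}$. So its first $N$ terms form a polynomial $g_N$ with $\|g_N\|\le K$. On $|u|\le1/2$ we have $|g-g_N|\le K2^{-N}$ and $|G|^{\pm1}\le K$. We replace $g$ by $g_N$, and \eqref{length} bounds the error. For a polynomial $h$ and $|a|\le1$,
\begin{equation}\label{divide}
\|(h(u)-h(a))/(u-a)\|\le\|h\|\deg h.
\end{equation}
Hence $g_NB_1\omega$ is a logarithmic form on $A'$ plus a polynomial times $du$, both of norm at most $K\|\omega\|$. Lemma \ref{pole} now gives $E$ and $\omega'$, with the stated bounds. They are unique if we require $E(0)=0$.

It remains to compute what we need without writing down $g_N$ or $E$. Let $Z(u)$ be the monic polynomial whose zeros are the marked points, and set
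$$\mathcal Dy=B_1(y'-yg'/g),\qquad\mathcal Ly=BF_{A'}^{-1}(F_{A'}Zy)'.$$
Both operators have the form $P_1y'+P_0y$, with polynomial coefficients and $\deg P_0<\deg P_1=O(k)$. Let $Y$ be the formal Laurent series at infinity with $\mathcal LY=g_NT$, and let $Y_+$ be its polynomial part. Then
$$h=g_NT-\mathcal LY_+=\mathcal L(Y-Y_+)$$
is a polynomial of degree less than $\deg(BZ)$. It is therefore determined by the $O(k)$ lowest coefficients of $g_N$ and $Y_+$. Moreover
$$F_{A'}g_NT\,du/B=d(F_{A'}ZY_+)+F_{A'}h\,du/B.$$
The function $F_{A'}ZY_+$ vanishes at the marked points. The last term is reduced in $O(k^2)$ steps, using partial fractions and the triangular system of Lemma \ref{pole}. After adjusting the constant so that $E(0)=0$, we have $\omega'$ and the required values.

We find the lowest coefficients of $Y_+$ by using Lemma \ref{giant} twice. The series $(g-1)/u$ satisfies a scalar equation of the required type with $Q(0)=1$. This gives the top $\deg B_1$ coefficients of $g_N$. Since $\mathcal Dg=0$, these determine $\mathcal Dg_N$, whose terms have degrees between $N-1$ and $N-2+\deg B_1$.

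Now put $x=1/u$ and
$$g_N=u^{N-1}y_1(x),\qquad Y=u^{N+k-\deg(BZ)}y_2(x).$$
Divide the equations for $\mathcal Dg_N$ and $\mathcal LY$ by their leading powers of $u$. They become a triangular system for $(y_1,y_2)$ as in Lemma \ref{giant}, of degree $O(k)$. Modulo integers, one eigenvalue is the sum of the finite far exponents, and the other is minus the sum of the near exponents. Their difference is minus the exponent at $u=\infty$. By \eqref{nonres}, none of these three numbers is an integer. The coefficients we want have index at most $N+k$, so the lemma applies.
\end{proof}

\section{All the integrals at once}\label{s-all}

A \emph{cell} for an interval $J$ is a triple $(o,r,R)$ such that $4r\le|x-o|\le R/4$ on $J$ and $2^{-D-2}\le R\le2^{D+4}$. A point $a$ is \emph{outer} if $|a-o|\ge R$. It is \emph{inner} if $r>0$ and $|a-o|\le r$. Otherwise it is \emph{near}. On $J+i\tau$, both $u=(\zeta-o)/R$ and $v=r/(\zeta-o)$ have modulus at most $1/2$.

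\begin{lemma}\label{cells}
Let $\Lambda$ be a set of $\nu\ge1$ of the points $w_j$. In $O(\nu\log2\nu)$ steps we can cut $[-2^D,2^D]$ into $O(\nu)$ intervals and give each a cell with the following properties. No point of $\Lambda$ is near, except possibly $o$ when $r=0$. If $r>0$, then $o\in\Lambda$.
\end{lemma}

\begin{proof}
For $\lambda\in\Lambda$, let $\Delta$ consist of $2^{D+4}$ and the distances from $\lambda$ to the other points of $\Lambda$. We cover the points to the right of $\lambda$ that have $\lambda$ as a nearest point of $\Lambda$; the left side is similar. Start with the cell $(\lambda,0,\min\Delta)$. Suppose we have covered $[\lambda,\lambda+t]$.

If $\Delta$ meets $(t/4,8t)$, use the cell $(\lambda+t,0,t)$ and advance to $5t/4$. Otherwise let $r$ be the largest element of $\Delta$ that is at most $t/4$, and $R$ the smallest that is at least $8t$. Use $(\lambda,r,R)$ and advance to $R/4$. Each step needs one binary search.

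Two steps of the second kind are never consecutive, so it suffices to count those of the first kind. Apply Lemma \ref{nets} to $\Lambda$, with $b=2$ and $a=5$. A step with $2^{-j}\le t<2^{1-j}$ lies within $O(t)$ of a point counted at level $j$ in that lemma. The steps cover disjoint intervals of length $t/4$, except for the last one on each side of $\lambda$. So each counted point accounts for $O(1)$ steps.
\end{proof}

If $\Lambda$ consists of every $k$th point of a set $A$, then each cell has at most $2k$ near points of $A$. When $r=0$ and there is no near point, we increase $R$ until a point of $A$ lies on the boundary, and declare that one point to be near.

\begin{lemma}\label{small}
Let $F_A\omega$ be a reduced form with $|A|\le k=O(D^{1/3})$, and let $J$ have at most $k$ marked points, including its ends. The integrals between consecutive marked points can be computed in $O(k^{3/2}N^{1/2}\log^2N)$ steps. The total error is at most $K^{O(\log D)}2^{-N}\|\omega\|\sup_{J+i\tau}|F_A|$.
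\end{lemma}

\begin{proof}
Fix a large constant $B$, and suppose first that $k\ge32B$. Let $k'=\lfloor k/(8B)\rfloor$. Apply Lemma \ref{cells} to every $k'$th finite point of $A$, starting with the first. Also cut $J$ at every $k'$th marked point, and mark all the cuts. We obtain at most $C_0B$ intervals, with $C_0$ absolute.

On each interval, use Lemma \ref{collapse} in the coordinate $u$ to merge the outer points into $\infty$. If $r>0$, use it again in the coordinate $v$ to merge the inner points into $o$. What remains is a problem of size at most $k/B$. So the time satisfies
$$T(k)\le C_0B\bigl(T(k/B)+O(k^{3/2}N^{1/2}\log^2N)\bigr).$$

If $k<32B$, do the same with $\Lambda=A\setminus\{\infty\}$. Each remaining form is then a multiple of $(\zeta-a)^{\beta_a-1}d\zeta$, which we integrate exactly. Taking $B\ge4C_0^2$ gives the time bound. The recursion has depth $O(\log D)$, which gives the error bound.
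\end{proof}

Let $k_0=\lceil D^{1/3}\rceil$. If $n\le k_0$, Lemma \ref{small} already proves Theorem \ref{integrals}, so assume $n>k_0$. Apply Lemma \ref{cells} to every $k_0$th point $w_j$, and also cut at every $k_0$th marked point. We get $O(n/k_0)$ intervals, each with $O(k_0)$ near points and marked points. We can afford $\Ot(N)$ steps for each, and this includes binary searches, since $\log n=O(D)$.

\begin{lemma}\label{far}
Given $q\in\complexes^n$, in $\Ot(nD^{2/3})$ steps we can compute, for all these cells and all $l\le N$, the sums
$$\sum_{\rm inner}q_j\Bigl(\frac{w_j-o}r\Bigr)^l\quad(l\ge0),\qquad\sum_{\rm outer}q_j\Bigl(\frac R{w_j-o}\Bigr)^l\quad(l\ge1).$$
The first are exact, and the second have error at most $2^{O(D)}3^{-N}\|q\|_1$.
\end{lemma}

\begin{proof}
The power sums $\sum q_jw_j^l$, $l\le N$, of a block of $h$ points are the coefficients of $\sum q_j/(\zeta-w_j)$ at infinity. They cost $\Ot(h+N)$, working with $N$ points at a time. So the sums over $j\le e$, for any $\nu$ prescribed indices $e$, cost $\Ot(n+\nu N)$. By subtraction and a Taylor shift we get the power sums over a range of indices, about any center. This handles the inner sums.

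The outer sums are Taylor coefficients in $u$ of $R\sum q_j/(w_j-\zeta)$. By symmetry we need only consider the outer points to the left of the cell, say those with $j\le e$. Let $e_0$ be the largest multiple of $N^3$ that is at most $e$.

If $e_0>0$, divide the points with $j<e_0$ into $O(D)$ groups, according to the dyadic size of $w_{e_0}-w_j$. Replace the sum over each group by $N$ terms of its expansion about the midpoint of its dyadic range. On the half-plane $\Re\zeta>w_{e_0}$, which contains the disk $|u|<1$, the error is at most $2^{O(D)}3^{-N}\|q\|_1$. Cauchy's estimates give the same bound for the coefficients. Together with the term $j=e_0$, we have a rational function of degree $O(DN)$ that depends only on $e_0$. There are at most $n/N^3$ such functions, and the previous paragraph lets us build them all within the allowed time.

The indices $e_0<j\le e$ form a union of $O(\log N)$ dyadic blocks of length less than $N^3$. Form the rational function of every such block. Then expand each of our rational functions, in a single batch, at all the centers that need it. A function of degree $h$ needed at $\nu$ centers costs $\Ot(h+\nu N)$. The total is $\Ot(n+nN/k_0)$.
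\end{proof}

\begin{proof}[Proof of Theorem \ref{integrals}]
Apply Lemma \ref{far} to $q$ and to $\beta$. Fix a cell, and let $A$ consist of its near points, $\infty$, and $o$ if $r>0$. Merge the outer points into $\infty$ and the inner points into $o$. The hypothesis on consecutive sums gives $\sum|\beta_a|\le CD$. The integrand is
$$F_A\,G_1(u)G_2(v)\bigl(\omega+g_1(u)\,du+g_2(v)\,dv\bigr),$$
where $\omega$ is logarithmic on $A$, and $G_1,G_2,g_1,g_2$ are power series with $G_1(0)=G_2(0)=1$. The terms in $v$ are absent when $r=0$.

Lemma \ref{far} gives $N$ terms of $g_1,g_2,\log G_1$ and $\log G_2$. The coefficients of $g_1,g_2$ are at most $\|q\|_1$. Summation by parts on each side of $o$ shows that the sums in Lemma \ref{far} are $O(D)$ when $q=\beta$. Hence $G_1^{\pm1}$ and $G_2^{\pm1}$ are dominated by the series of $(1-u)^{-CD}$. Truncating the four series therefore causes an error of at most $K2^{-N}M\|q\|_1$.

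To find the constant in $F_A$, compute $F(x_0+i\tau)$ directly and carry the value of $F$ across the intervals from left to right. The accumulated relative error is at most $K2^{-N}$.

After truncation, the factor that multiplies $F_A$ is rational. By partial fractions it equals $\omega_0+h_1(u)\,du+h_2(v)\,dv$, with $\omega_0$ logarithmic and $h_1,h_2$ polynomials of degree $O(N)$. Their norms are at most $K\|q\|_1$, by \eqref{divide} and the identity $uv=r/R\le1$. Apply Lemma \ref{pole} in $u$ and in $v$, and evaluate the exact terms at the marked points. All this costs $\Ot(N)$, and leaves a reduced form with $O(k_0)$ points. Lemma \ref{small} integrates it in $\Ot(k_0^{3/2}N^{1/2})=\Ot(D)$ steps.

There are $O(n/k_0)$ cells, so the time is $\Ot(nD^{2/3})$. The error after the initial perturbation is at most $2^{O(D\log^2D)-N}M\|q\|_1$, which is small enough for large $D$. Every truncation and reduction is linear in $q$, and no comparison involves $q$.
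\end{proof}

\section{Newton's method for the parameter problem}\label{s-newton}

In this section we normalize the prevertices by $0=z_1<\dots<z_{n-1}=1$ and $z_n=\infty$. We assume that $z_{j+1}-z_j\ge2^{-D}$, where $D$ is given and large. For a guess $w$ with the same normalization, put
$$\delta=\delta(w)=\max_{1\le j\le n-2}\Bigl|\frac{z_{j+1}-z_j}{w_{j+1}-w_j}-1\Bigr|,\qquad F_w=\prod_{j<n}(\zeta-w_j)^{\beta_j}.$$

\begin{thm}\label{shallow}
If all the angles lie in $[\pi/4,7\pi/4]$, we can compute $w$ with $\delta(w)\le2^{-D}$ in $\Ot(nD^{2/3})$ steps.
\end{thm}

Let $h$ be the piecewise linear map that takes $w_j$ to $z_j$ and is the identity outside $[0,1]$. Extend it by $H(x+iy)=h(x)+iy$.

\begin{lemma}\label{compare}
Every sum of consecutive $\beta_j$, $j<n$, is $O(D)$. If $\delta\le D^{-3}$, then
$$F_z(H(\zeta))=(1+O(\delta D^2))F_w(\zeta)\qquad\text{on }\uhp.$$
\end{lemma}

\begin{proof}
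Such a sum, multiplied by $\pi$, is the change in $\arg f'$ between two complementary intervals of the prevertices. Join the middles of these intervals (or the points $-1$, $2$) by a path that rises to height $1$. Lemma \ref{koebe} bounds the change along this path by $CD$.

For real $x$, let $G(x)=\log\frac{H(\zeta)-h(x)}{\zeta-x}$. Then $|G|\le C\delta$ and $|G'(x)|\le C\delta/|\zeta-x|$. Use the first bound on the $O(1)$ gaps $[w_j,w_{j+1}]$ that come within $2^{-D}$ of $\zeta$, and the second on the rest. This gives $\sum|G(w_{j+1})-G(w_j)|\le C\delta D$. Summation by parts now shows that $\sum\beta_jG(w_j)=O(\delta D^2)$.
\end{proof}

This lemma needs no assumption on the angles. With Lemma \ref{qc}, it shows that Theorem \ref{main}, applied with $c\epsilon/D^3$, gives an integrand $F_w$ that matches $F_z$ to relative error $O(\epsilon)$ at corresponding points of $\uhp$.

Let $I_0,\dots,I_{n-1}$ be the components of $\reals\setminus\{w_1,\dots,w_{n-1}\}$, from left to right. Let $m_j$ be the midpoint of $I_j$, with $m_0=-1$ and $m_{n-1}=2$. Let $\theta_j$ be the constant value of $\arg F_w$ on $I_j$; it does not depend on $w$. Put
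$$\ell_j(w)=\int_{I_j}|F_w|,\qquad\kappa=\frac{\ell_1(w)}{\ell_1(z)},\qquad d_j=\kappa\ell_j(z)-\ell_j(w).$$
The ratios $\ell_j(z)/\ell_1(z)$ are ratios of sides of the given polygon, so $d_j$ can be found from the $\ell_j(w)$. By Lemma \ref{compare}, $\kappa=1+O(\delta D^2)$. Define
\begin{gather}
R(\zeta,a)=\frac1{\zeta-a}-\frac a{\zeta-1}+\frac{a-1}\zeta,\notag\\
\Delta_k=\frac1\pi\Im\sum_{j=0}^{n-1}d_je^{i\theta_j}\int_{m_0}^{m_j}\frac{R(\zeta,w_k)}{F_w(\zeta)}\,d\zeta,\label{step}
\end{gather}
where the paths lie in $\uhp$. Note that $\Delta_1=\Delta_{n-1}=0$.

\begin{lemma}\label{newton}
If $\delta(w)\le D^{-3}$, then $\delta(w+\Delta)\le CD^3\delta(w)^2$.
\end{lemma}

\begin{proof}
The function $H(\zeta)-\zeta$ is bounded, Lipschitz and even in $y$, and it vanishes at $0$ and $1$. The Cauchy--Pompeiu formula gives
\begin{equation}\label{pompeiu}
z_k-w_k=-\frac2\pi\Re\iint_\uhp\Dbar H(\zeta)\,R(\zeta,w_k)\,dx\,dy.
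\end{equation}
Let $f_z,f_w$ be primitives of $F_z,F_w$, and put $U=\kappa f_z\circ H-f_w$. Since $|\Dbar H|\le\delta$, Lemma \ref{compare} gives
\begin{equation}\label{dbar}
\Dbar U/F_w=\Dbar H+O(\delta^2D^2).
\end{equation}

We claim that replacing $\Dbar H$ by $\Dbar U/F_w$ in \eqref{pompeiu} gives exactly $\Delta_k$. Let $\Phi$ be the primitive of $R(\cdot,w_k)/F_w$ that vanishes at $m_0$. By Stokes' theorem,
$$-\frac2\pi\Re\iint_\uhp\Dbar U\,\Phi'\,dx\,dy=-\frac1\pi\Im\iint_\uhp dU\wedge d\Phi=\frac1\pi\Im\int_\reals\Phi\,dU.$$
To justify this, consider a semicircle of small radius $\rho$ about $w_j$. On it we have $\Phi=O((1+\rho^{-\beta_j})\log\frac1\rho)$ and $\int|dU|=O(\rho^{1+\beta_j})$, so its contribution tends to zero. The same estimates hold at infinity, with $\rho=1/|\zeta|$ and $j=n$. On $I_j$, the differential $e^{-i\theta_j}dU$ is real and has integral $d_j$. Also $e^{i\theta_j}\Phi'$ is real there, so $\Im(e^{i\theta_j}\Phi)$ is constant. This proves the claim.

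For $a,a'\in[0,1]$,
$$R(\zeta,a)-R(\zeta,a')=(a-a')\Bigl(\frac1{(\zeta-a)(\zeta-a')}-\frac1{\zeta(\zeta-1)}\Bigr),$$
and this has $L^1$ norm $O(|a-a'|\log(2/|a-a'|))$. Subtract \eqref{pompeiu} for consecutive values of $k$ and use \eqref{dbar}. The gaps of $w+\Delta$ then agree with those of $z$ to relative error $O(\delta^2D^3)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shallow}]
Run Bishop's algorithm with error $D^{-5}$, and normalize its output by a M\"obius map. This costs $\Ot(n)$. By Lemma \ref{qc}, it gives $\delta=O(D^{-4})$. By Lemma \ref{newton}, $O(\log D)$ Newton steps now suffice, provided each $\Delta_k$ is found to within $2^{-4D}$.

Let $\mu=|F_w(i)|$. By Lemmas \ref{koebe} and \ref{compare}, $|F_w|/\mu$ agrees up to a factor $2^{O(D)}$ with $|\zeta-w_j|^{\beta_j}$ when $|\zeta|\le2$ and $w_j$ is the nearest prevertex. It agrees in the same sense with $|\zeta|^{-2-\beta_n}$ when $|\zeta|\ge2$. (Near $z_j$, and near $\infty$, remove the pole from $f''/f'$ and use the maximum principle.) In particular, $\ell_j(w)=2^{\pm O(D)}\mu$.

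Use Theorem \ref{integrals} with a parameter $D'=CD$, for a large $C$. First apply it to $F_w\,d\zeta=(\zeta F_w)\,d\zeta/(\zeta-w_1)$, with marked points $w_j$ and $\pm2^{D'}$. Since $|\beta_j|\le3/4$, raising the path by $\tau$ and omitting its tails changes each integral by at most $2^{O(D)-D'/4}\mu$. The error from the theorem is smaller than this. So we know $\ell_j(w)$ and $d_j$ to this accuracy.

Next apply the theorem to $1/F_w$, with marked points $m_j$. It gives a straight-line program that approximates the linear function
$$q\mapsto\sum_jd_je^{i\theta_j}\int_{m_0}^{m_j}\frac1{F_w}\sum_k\frac{q_k}{\zeta-w_k}\,d\zeta=\sum_kq_kT_k$$
with error at most $2^{O(D)-D'/4}\|q\|_1$. The Baur--Strassen theorem converts it into a program of comparable length that approximates all the $T_k$ to this accuracy. Finally, \eqref{step} says that
$$\pi\Delta_k=\Im\bigl(T_k-w_kT_{n-1}+(w_k-1)T_1\bigr).\qedhere$$
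\end{proof}

\section{Local polygons}\label{s-local}

We return to an arbitrary polygon. Let $L=\lceil2\log_2\frac1\epsilon\rceil+C$, with $C$ large, and put $b=2^L$ and $\rho_j=b^{-j}$. Run Bishop's algorithm with error $L^{-2}$ to get $S$ and $\Psi$, as described in Appendix \ref{s-back}. Write $\Psi=f\circ\phi$, where $f$ is conformal and $\phi$ fixes $\infty$, and extend $\phi$ to the plane by reflection. Then $z_j=\phi(s_j)$. By Lemma \ref{qc}, the difference quotients of $\phi$ are constant up to a factor $1+O(1/L)$ over any bounded number of the scales $\rho_j$.

Let $S_j\subset S$ be the nets of Lemma \ref{nets}. We want accurate values of the local coordinates
$$\chi_{j,x}(t)=\frac{\phi(t)-\phi(x)}{\phi(x+\rho_j)-\phi(x)}.$$

\begin{lemma}\label{window}
Let $x\in S_k$, and let $Y$ be a finite sorted subset of $[x-3\rho_k,x+3\rho_k]$. Let $m$ be $|Y|$ plus the number of points of $S_{k+20}$ within $20\rho_k$ of $x$. Using $O(m)$ values of $\Psi$ and $\Ot(mL^{2/3})$ steps, we can compute numbers $\xi(y)$, $y\in Y$, with the following property. If $j=k+3$, if $x',x'+\rho_j,t\in Y$, and if $|t-x'|\le6\rho_j$, then
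$$\frac{\xi(t)-\xi(x')}{\xi(x'+\rho_j)-\xi(x')}=\chi_{j,x'}(t)+O(b^{-3}).$$
\end{lemma}

We call $(k,x)$ a \emph{window}.

\begin{proof}
Change coordinates so that $x=0$, $\rho_k=1$, $\phi(0)=0$ and $\phi(1)=1$. Put $\lambda=b^{-20}$. In the region that concerns us, difference quotients of $\phi$ at distances greater than $\lambda^2$ are $1+O(1/L)$.

\emph{The region.} Suppose $m\le1/(100\lambda)$. Take the union of the intervals $[y-4\lambda,y+4\lambda]$, $y\in S_{k+20}$, and fill in any gaps shorter than $\lambda$. Over each component erect a rectangle of height $\lambda$, called a notch. The part of its boundary in $\uhp$ is at distance at least $\lambda$ from $S$. Choose $a_-\in[-10,-9]$ and $a_+\in[9,10]$ at distance at least $1/(5m)$ from the notches. Let $W$ be $(a_-,a_+)\times(0,9)$ with the notches removed.

Fix a small constant $c$. Cut the sides and tops of the notches into segments of length between $c\lambda$ and $2c\lambda$. Cut the two walls and the top of $W$ into segments of length between $c/m$ and $2c/m$.

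If $m>1/(100\lambda)$, take $W=(-9,9)\times(\lambda,9)$ instead, and cut all of its boundary into segments of length about $c\lambda$. In either case there are $O(m)$ segments, and each has length $O(c)$ times its distance from $S$. The rest of $\partial W$ consists of real intervals, which $\Psi$ maps into edges of $\Omega$.

\emph{The polygon.} Replace the $\Psi$-image of each short segment $e$ by its chord. Consider the disk centered on $\phi(e)$ with radius $10$ times the length of $e$. If it meets $\reals$, continue $f$ to it by reflection. By Lemma \ref{koebe}, $f'$ is constant on this disk up to a factor $1+O(c)$. So the chord pulls back under $f$ to an arc that joins the ends of $\phi(e)$ and has direction within $O(c+1/L)$ of that of $e$.

These arcs lie in $\uhp$, apart from endpoints on $\reals$. Adjacent arcs meet at angles close to $\pi/2$, $\pi$ or $3\pi/2$, and so meet only once. Nonadjacent arcs are disjoint, since the distance between the corresponding segments is at least a third of the length of the longer one. Together with the real intervals, the arcs bound a Jordan domain $W'$. Its image $f(W')$ is a simple polygon with angles in $[\pi/4,7\pi/4]$.

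For each $y\in Y$ on a real side of $W$, add $\Psi(y)$ as a vertex of angle $\pi$, unless $y$ is within $\lambda$ of a vertex already chosen. Now every point of $\phi(Y)$ is within $O(\lambda)$ of a vertex on the bottom of $W'$.

Near the middle of each side, $W'$ contains a half-disk, slightly distorted, whose radius is at least a fixed multiple of $\lambda$. It can be joined to $4i$ by a Harnack chain of $O(L)$ disks. So each side has harmonic measure at least $2^{-O(L)}$ from $4i$. Send a vertex in the middle of the top to $\infty$, and normalize as in Section \ref{s-newton}. The gaps between prevertices are then at least $2^{-O(L)}$, and Theorem \ref{shallow} applies with $D=CL$. Let $\xi(y)$ be the computed prevertex of the bottom vertex assigned to $y$.

\emph{The error.} Let $g:W'\to\disk$ be conformal, with $g(4i)=0$. The domain $W'$ contains $(-8,8)\times(2\lambda,8)$. On the rectangle $Q=(-7,7)\times(3\lambda,2)$, the function $-\log|g|$ is positive and bounded, and at $i$ it is bounded away from zero. By Beurling's estimate it is $O(\lambda^{1/2})$ on the bottom of $Q$.

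Write $-\log|g|=G_0+G_1$, where $G_0$ is harmonic in $Q$, vanishes on the bottom, and has the same values as $-\log|g|$ on the other sides. Then $0\le G_1\le C\lambda^{1/2}$. So the conjugate of $G_1$, normalized at $i$, is $O(\lambda^{1/2}\log\frac1\lambda)$ on $[-6,6]+4\lambda i$. The function $G_0$ reflects across the bottom of $Q$. By the Hopf lemma, its conjugate there is a function whose first derivative is bounded away from zero on $[-6,6]$, and whose first two derivatives are bounded.

A point $v$ on the bottom of $W'$ can be joined to $\Re v+4\lambda i$ by a curve in $W'$ of diameter $O(\lambda)$. Using Beurling's estimate again, we get
$$\arg g(v)=\Theta_0(\Re v)+O(b^{-6})\qquad(|\Re v|\le5),$$
where $|\Theta_0'|\asymp1$ and $|\Theta_0''|\le C$.

The walls have harmonic measure bounded below, so the M\"obius map to the half-plane has its pole a definite distance from these points $g(v)$. Therefore, if $D/L$ is large enough, $\xi(y)$ is a fixed affine function of $\Theta(\phi(y))+O(b^{-6})$, where $|\Theta'|\asymp1$ and $|\Theta''|\le C$. The points in the statement lie in an interval of length $O(b^{-3})$, and $\phi(x'+\rho_j)-\phi(x')\asymp b^{-3}$. Taylor's formula finishes the proof.
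\end{proof}

To evaluate $\Psi$ at a point we must know which of Bishop's pieces contains it. We find out by walking. From each $x\in S$, walk up the vertical ray to height $10\rho_k$, where $k\ge-8$ is least with $x\in S_k$. This brings us to the top of each region $W$ centered at $x$, and from there we walk around $\partial W$.

Let $E$ be a boundary component of a piece, so that $\diam E\asymp\dist(E,S)$. The rays that reach height $y$ are $y/10$-separated, so $E$ meets $O(1)$ rays. On $\partial W$, the distance to $S$ is between $\rho_{k+20}$ and $30\rho_k$. So $E$ meets $\partial W$ for only $O(1)$ windows. Each short segment meets $O(1)$ components $E$, and each $E$ meets $\reals$ at most twice. Thus all the walking costs $O(n)$ plus a constant for each vertex of a local polygon.

\section{Assembling the prevertices}\label{s-glue}

We shall compute a position $X(x)$ for each $x\in S$, and set $w_j=X(s_j)$. We also use a length $\ell_j(x)>0$ for each $x\in S_j$. These define real affine maps $A_{j,x}$ by
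$$A_{j,x}(\phi(t))=X(x)+\ell_j(x)\chi_{j,x}(t).$$
Let $\sigma_j(x)$ be the slope of $A_{j,x}$, and put
$$\sigma(y,y')=\frac{X(y')-X(y)}{\phi(y')-\phi(y)}.$$
The maps and slopes appear only in the proof. Start with $X(s_1)=0$ and $\ell_{-5}(s_1)=1$, and set $A_{j,s_1}=A_{-5,s_1}$ for $j<-5$.

For $j\ge-5$ and $x\in S_j$, call $(j,x)$ \emph{busy} if another point of $S_{j+4}$ is at distance less than $\rho_{j-4}$ from $x$. Otherwise call it \emph{quiet}. By Lemma \ref{nets} there are $O(n)$ busy pairs. For each $x$, the quiet levels form some finite runs and one final infinite run.

\subsection*{Busy levels}
Suppose $(j,x)$ is busy, and let $x'$ be the next point of $S_j$. If $x'-x\le6\rho_j$, let $\psi$ be a $C^1$ piecewise cubic that equals $0$ up to a third of the way from $x$ to $x'$, and equals $1$ from two thirds onward. Otherwise, or if there is no $x'$, let $\psi=0$. Set
$$B=(1-\psi)A_{j,x}\circ\phi+\psi A_{j,x'}\circ\phi.$$
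Let $\widetilde B$ be the same expression with the values of $\chi$ supplied by Lemma \ref{window}. For $y\in S_{j+1}$ with $x\le y<x'$, define
$$X(y)=\widetilde B(y),\qquad\ell_{j+1}(y)=\widetilde B(y+\rho_{j+1})-\widetilde B(y).$$
This leaves $X(x)$ unchanged. Every point of $S_{j+1}\setminus S_j$ is reached in this way.

\subsection*{Quiet runs}
Suppose $(j,x)$ is quiet exactly for $j_1\le j<j_2$ in some run. The run may be very long, and we must cross it in $O(1)$ steps. Put $t_\nu=\phi(x+\rho_{j_\nu})-\phi(x)$, and take $\phi(x)$ as the origin. There are no prevertices in $r<|\zeta|<R$, where $r=Cb^{-3}t_2$ and $R=b^3t_1$. By Lemma \ref{koebe} and Cauchy's estimates,
$$f''/f'=\gamma/\zeta+O(r/|\zeta|^2+1/R)\qquad(4r<|\zeta|<R/4),$$
where $\gamma$ is real and bounded. Hence $|f'(t)|=at^\gamma(1+O(b^{-3}))$ on $[t_2,2t_1]$, for some $a>0$. This interval maps into a single edge, so lengths there are distances.

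Let $a_\nu=at_\nu^{\gamma+1}$. For $j=j_\nu$ and $y=x+\rho_j+\rho_{j+1}$ we have
$$|\Psi(y)-\Psi(x+\rho_j)|=a_\nu(\chi_{j,x}(y)-1)(1+O(1/b)).$$
Since $\chi_{j,x}(y)-1\asymp1/b$, Lemma \ref{window} gives $a_1,a_2$ with relative error $O(1/b)$. Integrating $at^\gamma$ from $t_2$ to $t_1$ gives
$$|\Psi(x+\rho_{j_1})-\Psi(x+\rho_{j_2})|=(1+O(b^{-3}))\log\frac{t_1}{t_2}\int_0^1a_1^\theta a_2^{1-\theta}\,d\theta.$$
The last integral is elementary, and is known with relative error $O(1/b)$. So we get a number $T$ that approximates $\log(t_1/t_2)=O((j_2-j_1)L)$ with relative error $O(1/b)$. Set $\ell_{j_2}(x)=e^{-T}\ell_{j_1}(x)$. Then
$$\log\bigl(\sigma_{j_2}(x)/\sigma_{j_1}(x)\bigr)=O((j_2-j_1)L/b).$$
At the levels in between, define $\sigma_j(x)$ by geometric interpolation. Throughout the final infinite run, keep $\sigma_j(x)$ constant. Neither definition requires any computation.

\begin{lemma}\label{slopes}
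Fix a constant $M\ge10$, and let $L$ be large enough in terms of $M$. If $x\in S_j$, and $y,y'\in S_{j+1}$ are within $M\rho_j$ of $x$, then $\sigma_{j+1}(y)=\sigma_j(x)(1+O(L/b))$. If $y\ne y'$, the same holds for $\sigma(y,y')$.
\end{lemma}

\begin{proof}
We prove the following by induction on $j$.

\smallskip
$(I_j)$\quad If $x<x'$ are consecutive in $S_j$ and $x'-x\le3M\rho_j$, then $\sigma_j(x)$, $\sigma_j(x')$ and $\sigma(x,x')$ agree to within a factor $1+1/b$.
\smallskip

This is vacuous for $j<0$. Assume $(I_j)$, let $(j,x)$ be busy, and write $\sigma=\sigma_j(x)$ and $\ell=\ell_j(x)$. We have $B=A_{j,x}\circ\phi+\psi E$, where $E=(A_{j,x'}-A_{j,x})\circ\phi$. If $\psi$ is not identically zero, $(I_j)$ shows that $E=O(\ell/b)$ within $7\rho_j$ of $x$. As a function of $\phi$, $E$ has constant slope $\sigma'=O(\sigma/b)$.

Take two points $t<t'$ in this range with $t'-t\ge\rho_{j+1}$, and let $\Delta$ denote differences between them. Then
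\begin{equation}\label{secant}
\frac{\Delta B}{\Delta\phi}=\sigma+\psi(t')\sigma'+E(t)\,\frac{\Delta\psi}{\Delta t}\,\frac{\Delta t}{\Delta\phi}.
\end{equation}
Here $|\psi'|\le C/\rho_j$, $|\psi''|\le C/\rho_j^2$, and $\Delta t/\Delta\phi=(1+O(1/L))\rho_j\sigma/\ell$. So \eqref{secant} equals $\sigma(1+O(1/b))$. If $t,t'$ are confined to an interval of length $4M\rho_{j+1}$, then \eqref{secant} varies by only $O(\sigma b^{-1}(b^{-1}+L^{-1}))$. Replacing $B$ by $\widetilde B$ changes values by $O(b^{-3}\ell)$, and hence changes these slopes by $O(b^{-2}\sigma)$.

Now let $y<y'$ be consecutive in $S_{j+1}$, with $y'-y\le3M\rho_{j+1}$. Let $x$ be the last point of $S_j$ at or before $y$. Then $(j,x)$ is busy, and the three slopes in $(I_{j+1})$ are secant slopes of $\widetilde B$ on $[y,y'+\rho_{j+1}]$. This is true even if $y'=x'$, because both formulas for $B$ reduce to $A_{j,x'}\circ\phi$ near $x'$. The previous paragraph proves $(I_{j+1})$ for large $L$.

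For $y\in S_{j+1}\cap[x,x')$, we get $\sigma_{j+1}(y)=\sigma_j(x)(1+O(L/b))$. This follows from \eqref{secant} if $(j,x)$ is busy, and from the construction if it is quiet. The same estimate holds for $\sigma(y,y')$, if $y'$ is the next point of $S_{j+1}$ and $y'-y\le2M\rho_j$. Indeed, \eqref{secant} covers every case except $y'=x'>x+6\rho_j$. In that case, subtract $X(y)-X(x)$ from $X(x')-X(x)$ and use $(I_j)$.

Finally, only $O(M)$ points of $S_j$ are involved in the statement, and $(I_j)$ compares their slopes. For nonconsecutive $y,y'$, the slope $\sigma(y,y')$ is an average of slopes of consecutive pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first check the accuracy. Take a Whitney decomposition of $\complexes\setminus\phi(S)$ and a smooth partition of unity $\{\varphi_Q\}$ on slightly enlarged squares, with $|\nabla\varphi_Q|\le C/\diam Q$. Choose both to be symmetric about $\reals$. Let $\zeta_Q$ be the $\phi$-preimage of the center of $Q$. Let $j$ be least with $\rho_j\le\dist(\zeta_Q,S)$, and let $y$ be the leftmost point of $S_j$ that is nearest to $\zeta_Q$. Put $A_Q=A_{j,y}$ and
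$$\Xi=\sum_Q\varphi_QA_Q.$$

Suppose the enlargements of $Q$ and $Q'$ overlap. Since $\phi$ is quasiconformal, their levels differ by at most one, and their points $y,y'$ are within $C\dist(\zeta_Q,S)$ of each other. So Lemma \ref{slopes} applies, with an absolute constant $M$. It shows that the slopes of $A_Q$ and $A_{Q'}$, and $\sigma(y,y')$ if $y\ne y'$, agree up to a factor $1+O(L/b)$. Thus
$$|A_Q-A_{Q'}|\le C(L/b)A_Q'\diam Q$$
on the overlap. Since $\sum\nabla\varphi_Q=0$, it follows that on $Q$
$$\partial\Xi=A_Q'(1+O(L/b)),\qquad\Dbar\Xi=O(A_Q'L/b).$$
Near $\phi(x)$, for $x\in S$, the map $\Xi$ is affine and sends $\phi(x)$ to $X(x)$. It is also affine near $\infty$. So $\Xi$ is a local homeomorphism of the sphere, and hence a homeomorphism. It commutes with conjugation and preserves $\uhp$. Therefore $d_{QC}(w,z)=O(L/b)$, which is less than $\epsilon$ by our choice of $L$.

Now we count the steps. There are $O(n)$ busy pairs and finite runs, and they require $O(n)$ values $\chi_{j,x}(t)$ in all. Obtain each from the window $(j-3,x_0)$, where $x_0$ is the last point of $S_{j-3}$ at or before $x$. Each window is solved once, and its set $Y$ is a union of a bounded number of sorted lists.

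A point of $S_{k+20}$ belongs to $O(1)$ windows of level $k$. If a window contains more than one such point, all of them are counted by Lemma \ref{nets} with $a=20$. So the numbers $m$ in Lemma \ref{window} sum to $O(n)$, and the windows cost $\Ot(nL^{2/3})$ altogether. The points at which a quiet run needs $\Psi$ are $O(1)$ pieces away from the ray through $x$. Hence all values of $\Psi$ cost $\Ot(n)$, as does the initial call to Bishop's algorithm. The formulas for $X$ and $\ell$ form an acyclic network of size $O(n)$, which we evaluate in $O(n)$ steps.
\end{proof}

\appendix
\section{Background}\label{s-back}

\subsection*{Bishop's algorithm}
We use Theorems 1 and 2 of \cite{B}, in the form given by the Carleson--Whitney decomposition and the $\epsilon$-representations constructed there. Let $\eta>0$ be small, and put $q=\log\frac1\eta$. In $O(nq\log q)$ steps one obtains a set $S=\{s_1<\dots<s_n\}\subset[0,1]$ and a $(1+\eta)$-quasiconformal map $\Psi$ of $\uhp$ onto $\Omega$, with $\Psi(s_j)=v_j$.

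The half-plane is divided into $O(n)$ pieces, whose adjacencies are known, as is the piece at each $s_j$. The boundary of a piece in $\uhp$ has one or two components. Each component consists of $O(1)$ segments, meets $O(1)$ other pieces, and has diameter comparable to its distance from $S$. Given a point and its piece, $\Psi$ can be evaluated in $O(q)$ steps.

\subsection*{Algebraic algorithms}
The following take $O(d\log^2d)$ steps \cite{GG}: multiplying, dividing, or taking $\exp$ or $\log$ of series with $d$ terms; shifting a polynomial of degree $d$; adding $d$ simple fractions; and evaluating a rational function of degree $d$ at $d$ points. A rational function of degree $d$ can be expanded to order $N$ at $\nu$ regular points in $O((d+\nu N)\log^2(d+N))$ steps, by remainder trees applied to batches of $\lceil d/N\rceil$ points.

The Baur--Strassen theorem \cite{BS} says that if a straight-line program of length $T$ computes a rational function of $n$ variables, then one of length $O(T+n)$ computes its gradient.

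\subsection*{Distortion}
Suppose $g:W\to\disk$ is conformal and $\dist(g^{-1}(0),\partial W)\ge1$. Beurling's estimate says that a curve in $W$ of diameter $\delta$ that ends on $\partial W$ has an image of diameter $O(\delta^{1/2})$; see \cite[Chapter III]{GM}.

\begin{lemma}\label{koebe}
Let $f$ map $\uhp$ conformally onto a polygon, and let $Z$ be the set of finite prevertices. Then the rational function $f''/f'$ satisfies $|f''/f'|\le12/\dist(\zeta,Z)$ throughout the plane.
\end{lemma}

\begin{proof}
Let $\zeta=x+iy$ and $d=\dist(\zeta,Z)$. Koebe's theorem and symmetry give $|f''/f'|\le3/|y|$, which suffices if $|y|\ge d/4$. Otherwise put $r=d/2$. On the circle $|\xi-x|=r$ we have $|(\xi-x)^2-r^2|=2r|\Im\xi|$. So $|((\xi-x)^2-r^2)f''/f'|\le6r$ on the circle, and hence inside it. Take $\xi=\zeta$.
\end{proof}

\begin{lemma}\label{qc}
Let $\phi$ be a $(1+\eta)$-quasiconformal map of the plane, and suppose $L\ge1$ and $\eta L\le c$. Take two pairs of points in a disk of diameter $r$, each pair having separation at least $2^{-L}r$. Then the difference quotients of $\phi$ on the two pairs have ratio $1+O(\eta L)$.
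\end{lemma}

\begin{proof}
Such a map that fixes $0$ and $1$ is within $O(\eta)$ of the identity on any fixed disk \cite[Chapter V]{A}. After rescaling, this proves the case $L=1$. In general, join the two pairs by a chain of $O(L)$ pairs in which the separation changes by at most a factor of two at each step.
\end{proof}

\subsection*{Nets}
Let $S\subset\reals$ be a sorted set of $n$ points, let $b\ge2$, and put $\rho_j=b^{-j}$ for $j\in\mathbb Z$. For large $j$, let $S_j=S$. Form $S_j$ by scanning $S_{j+1}$ from the left, keeping the first point and then each point that is at least $\rho_j$ beyond the last one kept.

Thus $S_j$ is $\rho_j$-separated. A point of $S_{j+1}$ lies less than $\rho_j$ to the right of a point of $S_j$, and a point of $S$ lies less than $2\rho_j$ to the right of one. All the levels can be built in a single scan of $S$, keeping a stack of the points that are currently last in some $S_j$. In $O(n)$ steps this lists each pair of points that are ever consecutive, together with the range of levels at which they are.

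\begin{lemma}\label{nets}
For an integer $a\ge1$, there are at most $8an$ pairs $(j,x)$ such that $x\in S_{j+a}$ and another point of $S_{j+a}$ is at distance less than $\rho_{j-a}$ from $x$.
\end{lemma}

\begin{proof}
Such an $x$ is an endpoint of a gap of $S_{j+a}$ that is shorter than $\rho_{j-a}$. One end of this gap is not in $S_{j-a}$. So there are at most $4|S_{j+a}\setminus S_{j-a}|$ choices of $x$. Each point belongs to this difference for at most $2a$ values of $j$.
\end{proof}

\end{document}
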